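\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\CB}{\mathrm{CB}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Extension and duality by scalar separation]{A short proof of the
extension theorem for noncommutative convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

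\begin{abstract}
Humeniuk, Kennedy and Manor characterized the inclusions of compact
noncommutative convex sets along which continuous affine functions extend with
a uniform bound. We give a short proof of their theorem in which each direction
rests on one application of the ordinary Hahn--Banach separation theorem. The
argument treats one matrix level at a time and identifies the optimal constant.
The same method gives a direct proof of their geometric characterization of
dualizable operator systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact noncommutative (nc) convex set $K$, in the sense of Davidson and
Kennedy \cite{DK}, consists of one compact convex set at each matrix level,
with the levels linked by direct sums and compressions. The continuous affine
nc functions on $K$ form a unital operator system $A(K)$, and every complete
unital operator system arises in this way \cite{WW,DK}.

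An inclusion $K\subseteq L$ of such sets has the \emph{bounded extension
property} if there is $C>0$ such that, for all $n\in\N$, each
$a\in M_n(A(K))$ is the restriction of some $b\in M_n(A(L))$ with
$\|b\|\le C\|a\|$. For ordinary compact convex sets, Taylor \cite{Taylor}
characterized the corresponding property by comparing the widths of the two
sets. Humeniuk, Kennedy and Manor \cite{HKM} proved the following
noncommutative version. Differences and spans are taken levelwise.

\begin{introtheorem}\label{thm:A}
For nonempty compact nc convex sets $K\subseteq L$, the following are
equivalent:
\begin{enumerate}
\item $K\subseteq L$ has the bounded extension property.
\item Restriction $A(L)\to A(K)$ is an operator space quotient map.
\item $(L-L)\cap\Span_\R(K-K)\subseteq C(K-K)$ for some $C>0$.
\end{enumerate}
\end{introtheorem}

This is \cite[Theorem A]{HKM} in the form established in
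\cite[Proposition 4.6]{HKM}, where a translation is used to arrange that
$0\in K$, so that $\Span_\R(K-K)=\Span_\R K$. The wording in the introduction
of \cite{HKM} needs two corrections, which are explained in
Remark~\ref{rem:statement}.

The second result concerns a possibly nonunital operator system $S$. Following
Ng \cite{Ng}, one calls $S$ \emph{dualizable} if $S^*$, with its usual matrix
order, becomes an operator system after a completely equivalent renorming. Ng
showed that this happens exactly when selfadjoint matrices over $S$ are
differences of positive ones with a uniform norm bound. The criterion in
\cite[Theorem B]{HKM} uses instead the nc quasistate space of \cite{KKM}.

\begin{introtheorem}\label{thm:B}
For an operator system $S$ with nc quasistate space $K$, the following are
equivalent:
\begin{enumerate}
\item $S$ is dualizable.
\item $(K-\R_+K)\cap\R_+K\subseteq CK$ for some $C>0$.
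\item $(K-\R_+K)\cap\R_+K$ is bounded.
\end{enumerate}
\end{introtheorem}

The proof of Theorem~\ref{thm:A} in \cite{HKM} passes to operator space duals.
It exchanges quotient maps for complete embeddings, identifies the dual of the
space of affine nc functions vanishing at $0$, computes the unit ball of that
dual, and compares the dual norm with the widths of $K$. The matricial bipolar
theorem of Effros and Winkler \cite{EW} is used twice. (See \cite{BH} for a
recent study of the duals of operator systems as nc base norm spaces.) The
proof of Theorem~\ref{thm:B} uses a further bipolar computation and Ng's
theorem.

We assume none of these results, nor any representation, extension or
decomposition theorem for completely bounded maps. Our tools are the scalar
Hahn--Banach theorem and linear algebra. To extend a function, we thicken its
graph by a small convex set built from $L-L$, and separate the result from one
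point. The separating functional approximates the function on $K$ and is
automatically of the right size on $L$. A geometric series then gives the
extension. In particular, we never need to describe the dual of $A(K)$, or to
know in advance that restriction has dense range.

Several ingredients are borrowed. The convex set $D_n(X)$ below was used by
Webster and Winkler \cite{WW} for their Krein--Milman theorem. The passage from
matrix valued maps to scalar functionals, normed by means of Hilbert--Schmidt
coefficients, is standard \cite{Paulsen,ER}; the selfadjoint form used in
Section~\ref{sec:dual} appears in work of Jia and Ng \cite{JN}.
Lemma~\ref{lem:separation} is a case of the Effros--Winkler separation theorem,
which we prove by the homogenization device discussed in \cite{FNT,Kriel}.
Separation of graphs is the classical way to approximate affine functions
\cite{Alfsen}. The embedding used for Theorem~\ref{thm:B} is Ng's, and
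Lemma~\ref{lem:domination} adapts the classical argument for the theorem of
Grosberg and Krein \cite{GK}. Our contribution is to combine these ideas into
direct proofs.

In Section~\ref{sec:background}, we fix notation, and in
Section~\ref{sec:scalar} we pass to ordinary convex sets. In
Section~\ref{sec:extension}, we prove Theorem~\ref{thm:A}, with equal constants
on both sides when selfadjoint functions are measured by their oscillation. In
Section~\ref{sec:dual}, we prove Theorem~\ref{thm:B}. The other results of
\cite{HKM}, such as those on nc simplices, are not revisited.

\section{Background}\label{sec:background}

\subsection{Noncommutative convex sets}

Fix a dual operator space $E=(E_*)^*$ and a sufficiently large infinite
cardinal $\kappa$. For $m\le\kappa$, let $H_m$ be a Hilbert space of dimension
$m$, and write $M_{m,k}=B(H_k,H_m)$ and $M_m=M_{m,m}$. We give
$M_m(E)=\CB(E_*,M_m)$ the point-weak-$*$ topology. The letter $n$ always
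denotes a \emph{finite} level.

A \textbf{compact nc convex set} is a family $K$ of compact sets
$K_m\subseteq M_m(E)$ that is closed under nc convex combinations
$\sum\alpha_i^*x_i\alpha_i$, where $(x_i)$ is bounded and
$\sum\alpha_i^*\alpha_i=1$. The space $A(K)$ consists of the graded functions
$K_m\to M_m$ that are continuous on each level and preserve these
combinations. It contains the constants and the functions $x\mapsto x(f)$ for
$f\in E_*$, and it is closed under pointwise adjoints. For $a\in M_n(A(K))$ and
$x\in K_m$, the matrix $a(x)=[a_{ij}(x)]$ acts on $H_m^n$. The space
$M_n(A(K))$ is complete in the norm $\|a\|=\sup_x\|a(x)\|$.

Translating $K\subseteq L$ by a point of $K_1$ affects none of the conditions
in Theorem~\ref{thm:A}. So we assume until the end of
Section~\ref{sec:extension} that $0\in K_1$, and hence that $0\in K_m$ for all
$m$. If $x\in K_m$ and $\alpha\in M_{m,k}$ is a contraction, then
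$\alpha^*x\alpha$ is an nc convex combination of $x$ and $0$. Therefore
\begin{equation}\label{eq:compress}
\alpha^*x\alpha\in K_k\quad\text{and}\quad
a(\alpha^*x\alpha)=\alpha^*a(x)\alpha
\quad\text{for $a\in A(K)$ with $a(0)=0$.}
\end{equation}

\begin{definition}
The \textbf{oscillation} of $a\in M_n(A(K))$ is the seminorm
\[
\osc_K(a)=\sup\{\|a(x)-a(y)\| \mid x,y\in K_m,\ m\le\kappa\}.
\]
\end{definition}

We always have $\osc_K(a)\le2\|a\|$, and $\|a\|\le\osc_K(a)$ when $a(0)=0$.

\subsection{Quotients and duals}

A completely bounded map $\rho:V\to W$ is an \textbf{operator space quotient
map} if the induced map $V/\ker\rho\to W$ has a completely bounded inverse. By
the definition of the quotient norms, this says that for some $C>0$ and all
$n$, every $w\in M_n(W)$ has a preimage of norm at most $C\|w\|$. So conditions
(1) and (2) of Theorem~\ref{thm:A} are restatements of each other.

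An \textbf{operator system} is a closed selfadjoint subspace $S\subseteq B(H)$
with the inherited matrix norms and cones. We identify $M_m(S^*)$ with
$\CB(S,M_m)$, ordered by the cone of completely positive maps; such maps are
selfadjoint by convention. The \textbf{nc quasistate space} of $S$ consists of
the positive elements of norm at most one in these spaces. We call $S$
\textbf{dualizable} if there is a map from $S^*$ into some $B(H')$ that is
completely bounded, completely bounded below, and a complete order isomorphism
onto its range.

Replacing a matrix $a$ by the selfadjoint matrix
$\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$, which has the
same norm, will be called \textbf{doubling}.

\section{Reduction to ordinary convex sets}\label{sec:scalar}

Call a nonempty graded set $X$ of matrices over a vector space \textbf{stable}
if it is closed under finite direct sums and under $x\mapsto\alpha^*x\alpha$
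for contractions $\alpha$. By \eqref{eq:compress}, the sets $K-K$ and $L-L$ are
stable. Writing $\|\alpha\|_2^2=\tr(\alpha^*\alpha)$, we put
\begin{align*}
D_n(X)&=\{(\alpha^*x\alpha,\ \alpha^*\alpha)\mid
 x\in X_n,\ \alpha\in M_n,\ \|\alpha\|_2=1\},\\
T_n(X)&=\{\alpha^*x\alpha\mid x\in X_n,\ \alpha\in M_n,\ \|\alpha\|_2=1\}.
\end{align*}
Then $0\in T_n(X)\subseteq X_n$, and both sets are compact when $X_n$ is.

\begin{lemma}\label{lem:T}
Let $X$ be stable.
\begin{enumerate}
\item Allowing $x\in X_m$ and $\alpha\in M_{m,n}$ with arbitrary $m$ does not
enlarge $D_n(X)$ or $T_n(X)$. Both sets are convex.
\item Let $W$ be a set of $n\times n$ matrices with $\beta^*W\beta\subseteq W$
for all $\beta\in M_n$. Then every $u\in T_n(X)\cap W$ equals
$\alpha^*y\alpha$ for some $y\in X_n\cap W$ and $\alpha\in M_n$ with
$\|\alpha\|_2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\alpha=v|\alpha|$ is the polar decomposition, we can replace
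$(x,\alpha)$ by $(v^*xv,|\alpha|)$. For convexity, apply this to $x\oplus y$
and the column with entries $\sqrt t\,\alpha$ and $\sqrt{1-t}\,\beta$.

(2) Write $u=\alpha^*x\alpha$ as in the definition of $T_n(X)$, and choose
$\beta\in M_n$ so that $\alpha\beta$ is the orthogonal projection onto the
range of $\alpha$. Then $y=\beta^*u\beta=(\alpha\beta)^*x(\alpha\beta)$ lies in
$X_n\cap W$, and $\alpha^*y\alpha=u$.
\end{proof}

Let $a\in M_n(A(K))^\sa$ with $a(0)=0$, and define
\[
\hat a(x)=\sum_{i,j=1}^n a_{ij}(x)_{ij},\qquad x\in K_n.
\]
This function is real, continuous and affine, and it vanishes at $0$. So it
extends uniquely to a linear functional on $\Span_\R K_n$, also denoted by
$\hat a$. The unit vectors of $H_m^n$ are the vectors
$\xi_\alpha=(\alpha e_1,\dots,\alpha e_n)$ with $\alpha\in M_{m,n}$ and
$\|\alpha\|_2=1$. For $x\in K_m$, equation \eqref{eq:compress} gives
\begin{equation}\label{eq:pairing}
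\langle a(x)\xi_\alpha,\xi_\alpha\rangle
=\sum_{i,j}\big(\alpha^*a_{ij}(x)\alpha\big)_{ij}
=\hat a(\alpha^*x\alpha).
\end{equation}

\begin{lemma}\label{lem:hat}
Let $K$ be a compact nc convex set containing $0$.
\begin{enumerate}
\item If $a\in M_n(A(K))^\sa$ and $a(0)=0$, then
$\osc_K(a)=\sup\{\hat a(u)\mid u\in T_n(K-K)\}$.
\item Every continuous real linear functional $g$ on $M_n(E)$ agrees on
$\Span_\R K_n$ with $\hat a$ for some $a\in M_n(A(K))^\sa$ with $a(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:pairing}, the quadratic form of the selfadjoint operator
$a(x)-a(y)$ takes the value $\hat a(\alpha^*(x-y)\alpha)$ at $\xi_\alpha$. Take
the supremum over $x$, $y$ and $\alpha$, using Lemma~\ref{lem:T}(1) and the
symmetry between $x$ and $y$.

(2) We have $g(x)=\Real\sum_{i,j}x(f_{ij})_{ij}$ for some $f_{ij}\in E_*$. Let
$a$ be the real part of the function $x\mapsto[x(f_{ij})]$.
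\end{proof}

\begin{lemma}\label{lem:separation}
Let $X$ be a stable set over $E$ with $X_n$ compact, and let
$d\in M_n(E)\setminus X_n$. There are a continuous real linear functional $g$
on $M_n(E)$ and $\gamma\in M_n$ with $\|\gamma\|_2=1$ such that $g\le1$ on
$T_n(X)$ and $g(\gamma^*d\gamma)>1$.
\end{lemma}

\begin{proof}
If $\alpha^*\alpha=1_n/n$, then $\sqrt n\,\alpha$ is unitary. Hence the point
$(d/n,1_n/n)$ lies outside the compact convex set $D_n(X)$. Separate them
strictly by a functional $(w,r)\mapsto f(w)-\tr(hr)$, where $h\in M_n^\sa$. All
the second coordinates have trace one, so by adding a scalar to $h$ we can make
$0$ the separating value. By homogeneity,
\[
f(\alpha^*x\alpha)<\tr(\alpha h\alpha^*)
\quad(x\in X_n,\ 0\ne\alpha\in M_n),
\qquad\text{while}\qquad f(d)>\tr h.
\]
Taking $x=0$ shows that $h$ is positive definite. Put
$g(w)=f(h^{-1/2}wh^{-1/2})$. If $\|\beta\|_2=1$, then the choice
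$\alpha=\beta h^{-1/2}$ gives $g(\beta^*x\beta)<1$. For
$\gamma=(h/\tr h)^{1/2}$, we get $g(\gamma^*d\gamma)=f(d)/\tr h>1$.
\end{proof}

\section{The extension theorem}\label{sec:extension}

We first prove an exact statement at a single matrix level.

\begin{proposition}\label{prop:level}
Let $0\in K\subseteq L$ be compact nc convex sets, and fix $n\in\N$ and $C>0$.
The following are equivalent.
\begin{enumerate}
\item $(L_n-L_n)\cap\Span_\R K_n\subseteq C(K_n-K_n)$.
\item For every $C'>C$, every $a\in M_n(A(K))^\sa$ with $a(0)=0$ has an
extension $b\in M_n(A(L))^\sa$ with $\osc_L(b)\le C'\osc_K(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P=K-K$ and $Q=L-L$. By \eqref{eq:compress}, Lemma~\ref{lem:T}(2) applies
to $W=\Span_\R K_n$.

Assume (1), and let $a$ be as in (2), scaled so that $\osc_K(a)=1$. Fix
$0<\varepsilon<1$, put $\delta=\varepsilon/(C+\varepsilon)$, and consider the
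thickened graph
\[
Z=\{(p-\delta u,\ \hat a(p))\mid p\in P_n,\ u\in T_n(Q)\}
\subseteq M_n(E)\times\R.
\]
Writing $p=x-y$ exhibits $Z$ as a continuous affine image of
$K_n\times K_n\times T_n(Q)$, so $Z$ is compact and convex.

We claim that $(0,\varepsilon)\notin Z$. Indeed, if $p=\delta u$, then
$u\in T_n(Q)\cap W$. By Lemma~\ref{lem:T}(2) and (1), it follows that
$u\in CT_n(P)$. Lemma~\ref{lem:hat}(1) now gives
$\hat a(p)=\delta\hat a(u)\le\delta C<\varepsilon$.

So there are a continuous real linear functional $g$ on $M_n(E)$ and
$\lambda\in\R$ with
\[
\lambda\hat a(p)-g(p)+\delta g(u)<\lambda\varepsilon
\qquad(p\in P_n,\ u\in T_n(Q)).
\]
Taking $p=u=0$ shows that $\lambda>0$, so we may assume $\lambda=1$. By
Lemma~\ref{lem:hat}(2), choose $b_0\in M_n(A(L))^\sa$ with $b_0(0)=0$ and
$\hat b_0=g$ on $\Span_\R L_n$. Setting first $u=0$ and then $p=0$, and
applying Lemma~\ref{lem:hat}(1), we obtain
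\[
\osc_K(a-b_0|_K)\le\varepsilon
\quad\text{and}\quad
\osc_L(b_0)\le\varepsilon/\delta=C+\varepsilon.
\]
Repeating this step on the successive remainders gives selfadjoint functions
$b_k$, vanishing at $0$, with
\[
\osc_K\big(a-(b_0+\dots+b_k)|_K\big)\le\varepsilon^{k+1}
\quad\text{and}\quad
\osc_L(b_k)\le(C+\varepsilon)\varepsilon^k.
\]
Oscillation dominates the norm on functions vanishing at $0$. Hence
$b=\sum_k b_k$ converges and extends $a$, and
$\osc_L(b)\le(C+\varepsilon)/(1-\varepsilon)$. For small $\varepsilon$, this is
less than $C'$.

Now assume (2), and suppose that $d\in Q_n\cap W$ is not in $CP_n$. Apply
Lemma~\ref{lem:separation} to $P$ and $d/C$, and put
$u=\gamma^*d\gamma\in T_n(Q)\cap W$. By Lemma~\ref{lem:hat}, the resulting
functional is given on $W$ by some $a\in M_n(A(K))^\sa$ with $a(0)=0$,
$\osc_K(a)\le1$ and $\hat a(u)>C$. Choose $C'$ with $C<C'<\hat a(u)$, and let
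$b$ be an extension as in (2). Since $\hat b=\hat a$ on $W$, we reach the
contradiction
\[
\hat a(u)=\hat b(u)\le\osc_L(b)\le C'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The equivalence of (1) and (2) was noted in Section~\ref{sec:background}.

Assume (3), fix $C'>C$, and let $a\in M_n(A(K))$. By doubling, and later taking
a corner of the extension, we may assume that $a$ is selfadjoint. Let $c$ be
the constant function with value $a(0)$. Proposition~\ref{prop:level} extends
$a-c$ to a function $b$ with
\[
\|b\|\le\osc_L(b)\le C'\osc_K(a)\le2C'\|a\|.
\]
Then $b+c$ extends $a$ and has norm at most $(2C'+1)\|a\|$. This proves (1).

Assume (1) with constant $C$. If $a$ is selfadjoint and $a(0)=0$, then taking a
real part gives a selfadjoint extension $b$ with
$\osc_L(b)\le2C\|a\|\le2C\osc_K(a)$. By Proposition~\ref{prop:level},
condition (3) holds at every finite level with constant $2C$.

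Finally, let $m$ be infinite and let $d\in(L_m-L_m)\cap\Span_\R K_m$. For each
isometry $v\in M_{m,n}$, the finite case gives $v^*dv\in2C(K_n-K_n)$, and so
$vv^*d\,vv^*\in2C(K_m-K_m)$. This set is compact, and $vv^*d\,vv^*\to d$ as the
finite rank projections $vv^*$ increase to $1$. Hence $d\in2C(K_m-K_m)$.
\end{proof}

\begin{remark}\label{rem:statement}
In \cite[Theorem A]{HKM} as printed, $K$ and $L$ are interchanged in condition
(3), which makes that condition automatic. Also, the definition preceding it
mentions only $a\in A(K)$, whereas \cite[Section 4]{HKM} uses matrix valued
functions, as we do. By Proposition~\ref{prop:level}, bounded extension for
$a\in A(K)$ alone is equivalent to (3) at the first level, and this is strictly
weaker. As in \cite[Example 4.7]{HKM}, let $K$ and $L$ be the nc unit balls of
$\max(\ell^\infty)$ and $\min(\ell^\infty)$. Then $K_1=L_1$, but (3) fails
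because the two operator space structures are not completely equivalent
\cite[Theorem 14.3]{Paulsen}.
\end{remark}

\begin{remark}
Three more equivalent conditions are listed in \cite[Proposition 4.6]{HKM}. One
is (2) for the subspaces of functions vanishing at $0$, which is equivalent to
(2) by subtracting constants as above. Another compares widths, and is (3)
written in terms of the Minkowski functionals of $K-K$ and $L-L$. The last asks
that the adjoint of restriction be completely bounded below. This is the
standard dual form of being a quotient map, valid for all operator spaces
\cite{ER}.
\end{remark}

\section{Dualizability}\label{sec:dual}

Let $S$ be an operator system, and let $\mathcal P$ be the set of all positive
contractions in the spaces $M_m(S)$, $m\in\N$. We now apply
Lemma~\ref{lem:T}(2) to a positive cone instead of a subspace.

\begin{lemma}\label{lem:domination}
Let $\varphi\in M_n(S^*)^\sa$ satisfy $\varphi_m(s)\le1$ for all $m\in\N$ and
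all $s\in\mathcal P\cap M_m(S)$. Then $\varphi\le\psi$ for some
$\psi\in M_n(S^*)^\sa$ with $\|\psi\|_\cb\le1$.
\end{lemma}

\begin{proof}
Let $X$ be the stable set formed by the closed unit balls of $M_m(S)^\sa$,
$m\in\N$, and let $W=M_n(S)^+$. The formula
$\hat\theta(u)=\sum_{i,j}\theta(u_{ij})_{ij}$ identifies $M_n(S^*)^\sa$ with
the real dual of $M_n(S)^\sa$. By the computation in \eqref{eq:pairing}, for
$s\in M_m(S)^\sa$ the values of the quadratic form of $\theta_m(s)$ at unit
vectors are the numbers $\hat\theta(\alpha^*s\alpha)$, where
$\alpha\in M_{m,n}$ and $\|\alpha\|_2=1$. Using doubling and
Lemma~\ref{lem:T}(1) for the norm, we conclude that
\[
\theta\ge0\iff\hat\theta\ge0\text{ on }W,
\qquad\text{and}\qquad
\|\theta\|_\cb=\sup\{\hat\theta(u)\mid u\in T_n(X)\}.
\]

The set $T_n(X)$ is convex and symmetric, and
$X_n/n\subseteq T_n(X)\subseteq X_n$. So its Minkowski functional $\nu$ is an
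equivalent norm on $M_n(S)^\sa$. By Lemma~\ref{lem:T}(2) and the hypothesis,
$\hat\varphi\le1$ on $T_n(X)\cap W$. Thus $\hat\varphi\le\nu$ on $W$, and
\[
q(u)=\inf_{w\in W}\big(\nu(u+w)-\hat\varphi(w)\big)
\]
is a sublinear functional with $-\nu\le q\le\nu$. By the Hahn--Banach theorem,
there is a linear functional $\hat\psi\le q$. Since $\hat\psi\le\nu$, we have
$\|\psi\|_\cb\le1$. Since $\hat\psi(-w)\le q(-w)\le-\hat\varphi(w)$ for
$w\in W$, we have $\varphi\le\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The set $(K-\R_+K)\cap\R_+K$ consists of the maps $\varphi$ with
$0\le\varphi\le\psi$ for some $\psi\in K$, and a completely positive map lies
in $CK$ exactly when its cb-norm is at most $C$. So (2) and (3) both say that,
for some $C>0$ and at every level,
\begin{equation}\label{eq:monotone}
0\le\varphi\le\psi\implies\|\varphi\|_\cb\le C\|\psi\|_\cb.
\end{equation}
It suffices to have this at finite levels, because compressions preserve the
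order and the cb-norm is the supremum over finite dimensional compressions. The
norm of $M_n(B(H'))$ is monotone on positive elements, so (1) implies
\eqref{eq:monotone}.

Conversely, assume \eqref{eq:monotone}. Writing $m(s)$ for the size of
$s\in\mathcal P$, define
\[
\Gamma:S^*\to\prod_{s\in\mathcal P}M_{m(s)},\qquad
\Gamma(f)=\big(f_{m(s)}(s)\big)_{s\in\mathcal P}.
\]
For $\varphi\in M_n(S^*)$, the operator $\Gamma_n(\varphi)$ is unitarily
equivalent to $\bigoplus_s\varphi_{m(s)}(s)$. So $\Gamma$ is a selfadjoint
complete contraction, and a selfadjoint $\varphi$ is positive exactly when
$\Gamma_n(\varphi)$ is.

Suppose that $\varphi$ is selfadjoint and $\|\Gamma_n(\varphi)\|\le1$.
Lemma~\ref{lem:domination} gives selfadjoint complete contractions $\psi_\pm$
with $\pm\varphi\le\psi_\pm$. Then
\[
0\le\varphi+\psi_-\le\psi_++\psi_-,
\]
and \eqref{eq:monotone} yields $\|\varphi\|_\cb\le2C+1$. By scaling and
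doubling, $\|\varphi\|_\cb\le(2C+1)\|\Gamma_n(\varphi)\|$ for all
$\varphi\in M_n(S^*)$. Thus $\Gamma$ is completely bounded below. Being
injective and selfadjoint, it reflects selfadjointness, so it is a complete
order isomorphism onto its range. This proves (1).
\end{proof}

\begin{remark}
The map $\Gamma$ is weak-$*$ continuous and bounded below, so it is a weak-$*$
homeomorphism onto a weak-$*$ closed subspace. Hence the proof also gives the
formally stronger conclusion of \cite[Theorem 5.8]{HKM} that $S^*$ is a
\emph{dual} quasi-operator system.
\end{remark}

\end{document}
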